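# Cancellation of Nonlinear Focusing in Directional, Random Sea States

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how directional spreading suppresses extreme waves on deep water. For the nonlinear Schrödinger equation in 2+1 dimensions and any smooth, compactly supported spectrum, we prove that every cumulant of the elevation beyond the variance, taken at its leading order in the nonlinearity, tends to zero when the spreading is small and has had time to act. The cause is an exact cancellation between a defocusing and a focusing integrable equation. The same cancellation limits the peak of a weakly nonlinear wave group to its linear value. For envelope equations with exact dispersion we obtain in closed form the kurtosis removed by a small spreading.

---

We consider the statistics of extreme waves in a random sea whose energy is spread over directions. Waves more than about twice the significant height can result from refraction by currents, from a chance alignment of Fourier phases, or from the Benjamin–Feir instability. The last mechanism makes a unidirectional sea non-Gaussian. The question is how much of this effect survives in two horizontal dimensions.

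Onorato, Osborne and Serio [1] simulated the generalized Dysthe equation (GDE) of Trulsen et al. [2] and found that the kurtosis falls as the spreading grows. Basin experiments agree [3]. Janssen [4] expressed the kurtosis, at leading order in the nonlinearity, as an integral over the spectrum. For a narrow unidirectional spectrum of Gaussian shape the excess kurtosis tends to a positive constant [5]. For a narrow directional spectrum of Gaussian shape, Fedele [6] and Janssen and Janssen [7] showed that it returns to zero. These are the results closest to ours. They rest on an explicit Gaussian integral and concern the fourth cumulant only; JONSWAP spectra have been treated numerically [8]. For isolated groups, Adcock, Gibbs and Taylor [9] found from simulations and an approximate model that nonlinearity gives little extra elevation when the group is directionally spread.

Here we show that, for small spreading, the return to Gaussian statistics holds for all cumulants and does not depend on the shape of the spectrum. The proof goes through a sharp bound on the peak of a wave group. We then return to the model of [1] and compute the reduction of its kurtosis without assuming a narrow band.

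The models have the Zakharov form

$$i\partial_tA_4=\omega_4A_4+\int K\,A_1A_2\bar A_3\,\delta(\mathbf k_1+\mathbf k_2-\mathbf k_3-\mathbf k_4)\,d\mathbf k_1d\mathbf k_2d\mathbf k_3 ,\tag{1}$$

where $\omega=\sqrt{g|\mathbf k|}$. The free-wave elevation is $\eta=\mathrm{Re}\int Ae^{i\mathbf k\cdot\mathbf x}d\mathbf k$, with variance $m_0$. In the GDE the kernel $K$ is the sum of $\omega_0k_0^2/2$, terms linear in the wave numbers, and a mean-flow term. It is real and Lipschitz.

Let $\nu$ be the relative frequency bandwidth and $\sigma_\theta$ the angular width. Keeping only the constant in $K$ and expanding $\omega$ to second order gives the nonlinear Schrödinger (NLS) equation

$$iu_t+\tfrac12u_{xx}-\tfrac R2u_{yy}+|u|^2u=0,\qquad R=\frac{\sigma_\theta^2}{2\nu^2}.\tag{2}$$

Here $u$ is the conjugate envelope times $k_0/(\sqrt2\nu)$, in the frame of the group velocity. The units of $x,y,t$ are $(2\nu k_0)^{-1}$, $(\sigma_\theta k_0)^{-1}$, $(\nu^2\omega_0)^{-1}$. We observe at $t=0$ and prescribe

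$$u(-T,x,y)=\iint f(k,l)\,e^{i(kx+ly)+iT(k^2-Rl^2)/2}\,dk\,dl .\tag{3}$$

For $T=\infty$ this is an asymptotic condition. Put $\tau=RT$, which is $\sigma_\theta^2\omega_0/2$ times the physical time elapsed. Throughout, $0<R\le1/e$ and $L=\log(1/R)$.

In a random sea, (3) is a homogeneous circular Gaussian field with spectrum $\sigma^2S(k,l)$, where $\iint S=1$ and $\sqrt2\sigma$ is the Benjamin–Feir index. As in [4], we expand in powers of $\sigma$. Odd cumulants of $\eta$ vanish, and the series for the normalized even ones begin with

$$\kappa_{2m}=\frac{(2m)!}{2^m}\,c_m(R,\tau)\,\sigma^{2m-2}+\cdots .\tag{4}$$

The case $m=2$ is Janssen's excess kurtosis.

**Theorem 1.** *Let $S$ be smooth with compact support, and let $m\ge2$, $0<\alpha<1$. There is a constant $C=C(S,m,\alpha)$ such that, for all $R$ and all $\tau\ge1$,*

$$|c_m(R,\tau)|\le C\,(R^{1/2}+\tau^{-1})^\alpha .\tag{5}$$

*Moreover, $c_m(R,\tau)$ has a limit as $R\to0$ at fixed $\tau$, and*

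$$|c_m(R,\tau)-c_m(0,\tau)|\le CR^{\alpha/2}.\tag{6}$$

Thus a weaker spreading takes longer to act, but the residue it leaves tends to zero with $R$.

The second result concerns exact solutions. Let $\|f\|_p$ be the sum of the $L^2$ norms of all monomials times derivatives of $f$, of total order at most $p$. Total and partial Fourier transforms preserve this norm up to constants. In linear theory the highest peak compatible with $|f|$ is $\iint|f|$.

**Theorem 2.** *There are absolute constants $p,c,C$ with the following property. Let $1\le\tau\le\infty$, $\varepsilon=\|f\|_p$ and $\varepsilon^2L\le c$. Then the solution of (2), (3) is global, and*

$$|u(0,x,y)|\le\iint|f|+C\varepsilon^3(R^{1/2}+\tau^{-1}).\tag{7}$$

*At all other times the bound holds with $C\varepsilon R^{1/4}$ added. If $f\ge0$, there is a real function $\Theta(k)$ such that the solution with data $e^{i\Theta}f$ satisfies*

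$$\Big|u(0,0,0)-\iint f\Big|\le C\varepsilon^3(R^{1/2}+\tau^{-1}).\tag{8}$$

For (1), Janssen's excess kurtosis a time $t$ after a Gaussian start is

$$\kappa_4(t)=24m_0\Big\langle K\,\frac{1-\cos\Omega t}{\Omega}\Big\rangle,\qquad \Omega=\omega_1+\omega_2-\omega_3-\omega_4 .\tag{9}$$

The average is over independent $\mathbf k_1,\mathbf k_2,\mathbf k_3$ drawn from the normalized spectrum. We take this to be $P(|\mathbf k|)\,d|\mathbf k|\;D(\theta/\beta)\,d\theta/\beta$, where $P$ and $D$ are Lipschitz probability densities with compact support and $P$ vanishes near zero. This covers the JONSWAP spectrum with cosine-squared spreading used in [1], with its tails cut off.

**Theorem 3.** *Let $K$ be real and Lipschitz, and let $K(k)$ be its value when all wave vectors equal $(k,0)$. Let $\kappa^{1D}$ be the limit of (9) as $t\to\infty$ for $\beta=0$. For every $t_*>0$,*

$$\lim_{\beta\to0}\kappa_4(t_*/\beta^2)=\kappa^{1D}-192\pi m_0\int\frac{k^2K(k)}{\omega(k)}\,P(k)^3\,\Psi\Big(\frac{\omega(k)t_*}2\Big)dk .\tag{10}$$

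*Here $\Psi(s)=\langle\mathrm{Si}\,[s(\theta_1-\theta_3)(\theta_2-\theta_3)]\rangle$, Si is the sine integral, and the $\theta_j$ are independent with density $D$. For every $D$, $\Psi(s)>0$ when $s>0$, and $\Psi(\infty)=\pi/6$.*

In this limit, spreading lowers the kurtosis whenever $K(k)>0$ on the spectrum. The eventual loss is the same for all directional distributions.

We begin the proofs with some estimates. Several of them lose a fixed number of derivatives and weights. Only finitely many are used, so we fix $p$ large. An $O(\cdot)$ between functions then refers to a norm $\|\cdot\|_{p'}$, where $p'$ may be smaller than $p$ but is as large as needed. We write $\langle t\rangle=1+|t|$, and a hat denotes the unitary Fourier transform.

Let $U(t,s)=e^{i(t\partial_x^2+s\partial_y^2)/2}$ and

$$N(t,s)[\phi_1,\phi_2,\phi_3]=U^{-1}\big(U\phi_1\,\overline{U\phi_2}\,U\phi_3\big).$$

The profile $\phi=U(t,-Rt)^{-1}u$ obeys

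$$i\phi_t=-N(t,-Rt)[\phi,\phi,\phi].\tag{11}$$

The dispersive estimate in each variable gives $\sup|U\phi|\le C\langle t\rangle^{-1/2}\langle s\rangle^{-1/2}\|\phi\|_2$. Hence the $L^2$ norm of $N$ is at most $C\langle t\rangle^{-1}\langle s\rangle^{-1}$ times the $L^2$ norm of any one factor and the norms $\|\cdot\|_2$ of the other two. Derivatives and multiplication by $x$ or $y$ obey Leibniz rules on $N$. So for $p\ge4$,

$$\|N(t,s)[\phi_1,\phi_2,\phi_3]\|_p\le C\langle t\rangle^{-1}\langle s\rangle^{-1}\prod_j\|\phi_j\|_p .\tag{12}$$

Since $\int\langle t\rangle^{-1}\langle Rt\rangle^{-1}dt\le CL$, the Picard series for (11) converges for all times if $\varepsilon^2L\le c$. Its term of degree $2n+1$ is at most $C\varepsilon(C\varepsilon^2L)^n$. The solution is Lipschitz in the data and in a time-integrable forcing, uniformly in $R$ and $T$.

The operator $N$ is the tensor product of two copies of its one-variable version $N_1$. Put $G=\phi_1(x+\xi)\bar\phi_2(x+\xi+\zeta)\phi_3(x+\zeta)$. Testing on plane waves gives

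$$N_1(t)=\big[e^{-it\partial_\xi\partial_\zeta}G\big]_{\xi=\zeta=0}=\frac1{2\pi|t|}\iint e^{-i\xi\zeta/t}G\,d\xi\,d\zeta ,\tag{13}$$

$$\big(N_1(t)[\phi_1,\phi_2,\phi_3]\big)^{\wedge}=|t|^{-1}N_1(-1/t)[\hat\phi_1,\hat\phi_2,\hat\phi_3].\tag{14}$$

Expanding the two exponentials in (13), we find, for factors of unit norm,

$$N(t,s)=N(t,0)+O(|s|/\langle t\rangle),\qquad N(t,s)=|t|^{-1}N_\infty(s)+O(t^{-2}).\tag{15}$$

After a Fourier transform in $x$, $N_\infty(s)$ acts as $N_1(s)$ in $y$, separately for each $k$. As a limit of $|t|N(t,s)$, it inherits the corresponding bound from (12).

We next recall the scattering theory [10] of

$$iv_t+\tfrac12v_{xx}+\lambda|v|^2v=0,\qquad\lambda=\pm1 .\tag{16}$$

Define $a(k)$ and $b(k)$ by

$$X_x=\begin{pmatrix}0&ve^{-ikx}\\-\lambda\bar ve^{ikx}&0\end{pmatrix}X,\qquad X(-\infty)=I,\qquad X(\infty)=\begin{pmatrix}a&b\\-\lambda\bar b&\bar a\end{pmatrix}.$$

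Then $|a|^2+\lambda|b|^2=1$. The function $a$ is analytic for $\mathrm{Im}\,k<0$ and independent of time.

The Neumann series gives $b=\int(v+\cdots)e^{-ikx}dx$, where the omitted terms are multilinear and dominated by convolutions of three or more copies of $|v(\pm x)|$. By the inverse function theorem, the map from $v$ to the inverse Fourier transform of $b$ is a bi-Lipschitz bijection between neighborhoods of zero in $L^1\cap C_0$. For $\lambda=-1$ the same series gives

$$|a|\le\cosh\int|v|\,dx,\qquad\text{and}\qquad b(0)=\sinh\int v\,dx\quad\text{if }v\text{ is real}.\tag{17}$$

We also use the Zakharov–Manakov formula [11], proved in [12] for $\lambda=-1$ and in [13] for $\lambda=1$. Suppose $v,\ xv,\ v_x\in L^2$ and $a$ has no zeros in $\mathrm{Im}\,k\le0$. Then, as $t\to-\infty$ with $k=x/t$ fixed,

$$v=(it)^{-1/2}e^{ix^2/2t}\big(We^{-i\lambda\rho\log|t|}+o(1)\big),\qquad\rho=|W(k)|^2 .$$

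The asymptotic state $W$ and the scattering data at $t=0$ are related by

$$|a|=e^{-\pi\lambda\rho},\qquad b=W\Big(\frac{1-e^{-2\pi\lambda\rho}}{\lambda\rho}\Big)^{1/2}e^{i\Phi}.\tag{18}$$

The phase $\Phi$ is a fixed real linear combination of $\rho$, $\arg\Gamma(1+i\rho)$ and $\int_0^\infty\rho'(k\pm\xi)\log\xi\,d\xi$. It therefore depends only on $|W|^2$, and does so smoothly.

For $\lambda=1$ and small $W$, let $Q[W]$ be the value at $x=0$ of the small potential whose $b$ is given by (18). By the above, $Q$ is Lipschitz.

The first lemma is a continuous-spectrum counterpart of the finite-gap amplitude bound of Bertola and Tovbis [14].

**Lemma 1.** *Let $\lambda=1$ and $v\in L^1\cap C_0$, and suppose $a$ has no zeros in $\mathrm{Im}\,k\le0$. Then*

$$|v(x)|\le\frac1{2\pi}\int\operatorname{arccosh}\frac1{|a(k)|}\,dk .\tag{19}$$

*If $v$ is small and $b\ge0$, then $v(0)$ equals the right-hand side.*

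*Proof.* By translation and phase rotation it suffices to bound $\mathrm{Re}\,v(0)$. Let $a_\pm,b_\pm$ be the coefficients of the restrictions of $v$ to $\pm x>0$. Multiplying the two matrices gives

$$a=a_+a_--b_+\bar b_-,\qquad b=a_+b_-+b_+\bar a_- .$$

The functions $a_\pm$, $b_+$, $\bar b_-$ extend as bounded analytic functions to the lower half-plane, and hence so does

$$z=(b_+a_-+a_+\bar b_-)/a .$$

At $k=-iY$ with $Y\to\infty$, the Neumann series gives $a_\pm\to1$, $Yb_+\to v(0)$ and $Y\bar b_-\to\overline{v(0)}$. Thus $Yz\to2\,\mathrm{Re}\,v(0)$.

Put $h=|\mathrm{Re}\operatorname{arcsinh}z|$, so that $2\cosh h=|z+i|+|z-i|$. As a function of $z$, $h$ is the Green function of the complement of $[-i,i]$, extended by zero. It is therefore subharmonic in $k$. For real $k$,

$$z\pm i=\pm i\,(a_+\mp ib_+)(a_-\mp i\bar b_-)/a .$$

We have $|a_+-ib_+|^2+|a_++ib_+|^2=2$, and likewise for the other factor. Cauchy–Schwarz then gives $\cosh h\le1/|a|$. Letting $Y\to\infty$ in the Poisson inequality

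$$Yh(-iY)\le\frac1\pi\int\frac{Y^2\,h(k)}{k^2+Y^2}\,dk$$

proves (19).

The reflection $v(x)\mapsto\overline{v(-x)}$ sends $(a,b)$ to $(a,\bar b)$. If $v$ is small and $b$ is real, uniqueness shows that $v$ is invariant under it. Then $v(0)$ is real, $a_-=a_+$ and $\bar b_-=b_+$, so Cauchy–Schwarz is an equality. With $r=b_+/a_+$, which is small, $z=2r/(1-r^2)$ and $b=2|a_+|^2\,\mathrm{Re}\,r$. If $b\ge0$, then $h=\mathrm{Re}\operatorname{arcsinh}z$ on the real axis. The Poisson formula for this harmonic function gives equality. ∎

The second lemma is the argument of Hayashi and Naumkin, in the form given by Kato and Pusateri [15], with a parameter. Put $t_1=R^{-1/2}$.

**Lemma 2.** *Let $v$ solve (16) and depend on a second variable as a parameter. Suppose that its profile $\phi=e^{-it\partial_x^2/2}v$ is $O(\varepsilon)$ at $t=-t_1$, as a function of both variables, with $\varepsilon^2L\le c$. Then $W=O(\varepsilon)$ and, with the transform taken in $x$ only,*

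$$\hat\phi(-t_1)=We^{-i\lambda L|W|^2/2}+O(\varepsilon^3R^{1/2}).\tag{20}$$

*Proof.* For $t\le-t_1$, (15) and the formula for the free propagator give

$$\hat\phi_t=i\lambda|t|^{-1}|\hat\phi|^2\hat\phi+O(t^{-2}\|\phi\|_p^3),$$

$$\big|(it)^{1/2}e^{-ix^2/2t}v-\hat\phi(t,x/t)\big|\le C|t|^{-1}\|\phi\|_p .$$

The Gagliardo–Nirenberg inequality, applied to $v$ and to $e^{-ix^2/2t}v$, gives $\|\phi_t\|_p\le C\sup|v|^2\,\|\phi\|_p$. The leading term of $\hat\phi_t$ conserves $|\hat\phi|$. A continuity argument therefore yields

$$\sup|\hat\phi|\le C\varepsilon,\qquad\|\phi\|_p\le C\varepsilon|t/t_1|^{C\varepsilon^2}.$$

In the time derivative of $Z=\hat\phi\exp(i\lambda|\hat\phi|^2\log|t/t_1|)$ the leading terms cancel. For small $\varepsilon$ what remains is $O(\varepsilon^3t^{-2}|t/t_1|^{1/2})$. Hence $Z(-\infty)=\hat\phi(-t_1)+O(\varepsilon^3/t_1)$. By the definition of $W$, $Z(-\infty)=We^{-i\lambda|W|^2\log t_1}$. ∎

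*Proof of Theorem 2.* In (11), replace $N(t,-Rt)$ by $|t|^{-1}N_\infty(-Rt)$ for $t<-t_1$, and by $N(t,0)$ for $|t|\le t_1$. Call the resulting solution $\tilde\phi$. By (15), the forcing we have dropped has time integral $O(\varepsilon^3/t_1+\varepsilon^3Rt_1)$. So $\phi=\tilde\phi+O(\varepsilon^3R^{1/2})$ up to time $t_1$.

For $|t|\le t_1$, the function $v=e^{it\partial_x^2/2}\tilde\phi$ solves the *focusing* equation (16) for each $y$. It is small at $t=0$, so its $a$ has no zeros. Continue it to $t=-\infty$ by the same equation, and call its asymptotic state $W_\parallel(k,y)$.

For $t<-t_1$, let $\psi(k,l)$ be the Fourier transform of $\tilde\phi$ in both variables, and put $s=1/(Rt)$. Since $ds/dt=-1/(Rt^2)$, (14) gives

$$i\psi_s=N_1(s)[\psi,\psi,\psi],\qquad\psi=2\pi f\ \text{ at }s=-1/\tau ,$$

with $N_1$ acting in $l$. Thus $e^{is\partial_l^2/2}\psi$ solves the *defocusing* equation (16) for each $k$, with $l$ as its space variable. This step is the pseudoconformal transformation, used for example in [16].

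The defocusing problem does not contain $R$. Continue it to $s=-\infty$, and let $W_\perp(k,y)$ be its asymptotic state at wave number $-y$. The sign arises because transforming twice reverses $y$.

The time $t=-t_1$ corresponds to $s=-t_1$. Lemma 2, applied once with each sign of $\lambda$, gives two expressions for the transform in $x$ of $\tilde\phi(-t_1)$. Equating them and using $\varepsilon^2L\le c$, we obtain the matching condition

$$W_\parallel=e^{iL|W_\perp|^2}W_\perp+O(\varepsilon^3R^{1/2}).\tag{21}$$

In particular, with $F(f)=u(0,0,0)$ and $w(k)=W_\perp(k,0)$,

$$F(f)=Q\big[e^{iL|w|^2}w\big]+O(\varepsilon^3R^{1/2}).\tag{22}$$

The function $w$ depends on $f$ and $\tau$ but not on $R$. Multiplying $f$ by $e^{i\Theta(k)}$ multiplies $w$ by the same factor.

Changing $T$ to $\infty$ changes $\phi$ by $O(\varepsilon^3/\tau)$, because $\int_T^\infty\langle t\rangle^{-1}\langle Rt\rangle^{-1}dt\le1/\tau$. We may therefore take $\tau=\infty$, so that the defocusing potential at $s=0$ is $2\pi f(k,\cdot)$. By (18) and (17),

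$$\frac1{|a_\parallel|}=e^{\pi|W_\parallel|^2},\qquad e^{\pi|W_\perp|^2}=|a_\perp|\le\cosh\Big(2\pi\int|f|\,dl\Big).$$

The function $\xi\mapsto\operatorname{arccosh}e^{\pi\xi^2}$ is Lipschitz on bounded sets, and the error in (21) is integrable in $k$ uniformly in $y$. Lemma 1 now gives

$$|v|\le\frac1{2\pi}\int\operatorname{arccosh}\cosh\Big(2\pi\int|f|\,dl\Big)dk+C\varepsilon^3R^{1/2}=\iint|f|+C\varepsilon^3R^{1/2}.$$

The gain of the focusing stage is exactly the inverse of the loss in the defocusing stage. This proves (7). For $|t|\le t_1$ the factor $e^{-iRt\partial_y^2/2}$ in $u$ contributes at most $C\varepsilon R^{1/2}$ more. For $|t|\ge t_1$ the dispersive estimate gives $|u|\le C\varepsilon R^{1/4}$.

Now let $f\ge0$ and $\vartheta(k)=2\pi\int f\,dl$. By (17), $b_\perp(0)=\sinh\vartheta$. So $w=|w|e^{-i\Phi_\perp}$ with $e^{\pi|w|^2}=\cosh\vartheta$, where $\Phi_\perp(k)$ is the defocusing phase in (18) at $y=0$. Let $\Phi_\parallel$ be the focusing phase formed from $|w|^2$, and choose

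$$\Theta=\Phi_\perp-\Phi_\parallel-L|w|^2 .$$

The derivatives of $\Theta$ are bounded to the order needed, so $e^{i\Theta}f=O(\varepsilon)$. For these data the argument of $Q$ in (22) has $b=\tanh\vartheta\ge0$. The equality case of Lemma 1 gives $Q=(2\pi)^{-1}\int\vartheta\,dk=\iint f$, which proves (8). ∎

*Proof of Theorem 1.* By homogeneity and phase invariance, the normalized cumulants of $\eta$ are those of $2\,\mathrm{Re}\,F$. By Wick's theorem, the cumulant of order $2m$ of $2\,\mathrm{Re}\,F$ is a sum over connected graphs with $2m$ vertices. Each vertex is a term of the Picard series and each edge carries $\sigma^2S$. The lowest order comes from trees, which have $2m-1$ edges. This gives (4).

As usual, the generating function of the trees is a stationary value:

$$\sum_{m\ge1}c_m\mu^{2m}=\operatorname*{stat}_fJ(f),\qquad J(f)=2\mu\,\mathrm{Re}\,F(f)-\iint\frac{|f|^2}S,\qquad c_1=1 .\tag{23}$$

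Here $f$ vanishes where $S$ does. Indeed, iterating the stationarity condition $f=\mu S\,\nabla\mathrm{Re}\,F(f)$ inside $dJ/d\mu=2\,\mathrm{Re}\,F(f)$ enumerates the rooted trees. The functional $J$ is of the type optimized numerically in the instanton theory of rogue waves [17].

We first turn the formal identity (23) into a true maximum. Put $\gamma=(1-\alpha)/4m$, fix an integer $n\ge\max(m,1/\gamma)$, and let $R$ be small. Let $\chi$ be a smooth real cutoff with compact support, equal to one on all wave vectors generated from the support of $S$ up to degree $2n+1$. Let $F_\chi$ be the integral of $\chi$ against the Fourier amplitude of $\phi(0)$.

Replacing $F$ by $F_\chi$ in $J$ leaves $c_1,\dots,c_n$ unchanged. By the bound on the Picard terms, $|F-F_\chi|\le R$ when $\|f\|_4\le CR^\gamma$.

The flow of (11) is symplectic. Hence $\nabla\mathrm{Re}\,F_\chi$ is $-i$ times the Fourier amplitude, at $t=-T$, of the solution of the linearized equation whose amplitude at $t=0$ is $i\chi$. By (12), this gradient is a convergent power series in $\|\cdot\|_p$, with terms bounded by $C(C\varepsilon^2L)^j$.

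The stationarity condition is therefore a contraction for $|\mu|^2L\le c$, with $c$ now depending on $S$ and $\chi$. Its solution $f_*$ is analytic in $\mu$ and satisfies $\|f_*\|_p\le C|\mu|$. Put $\Lambda_R(\mu)=J(f_*)$. Cauchy's estimates give $|c_j|\le C(CL)^j$ for $j\le n$, uniformly in $T$, and

$$\Lambda_R(\mu)=\sum_{j\le n}c_j\mu^{2j}+O(R),\qquad0\le\mu\le R^\gamma .\tag{24}$$

On the ball $\|f\|_4^2L\le c$, the $L^2$ form of (12) shows that the gradient is Lipschitz in $L^2$ with constant $CL^{1/2}$. Also $\iint|f|^2/S\ge\iint|f|^2/\max S$. Since $\mu L^{1/2}$ is small, $J$ is concave on this ball, and $\Lambda_R(\mu)$ is its maximum there.

We now make two comparisons. First, apply (7) to $f_*$ and use $2\mu|f|-|f|^2/S\le\mu^2S$. This bounds $\Lambda_R$ from above. For a lower bound use the trial function $\mu e^{i\Theta}S$ supplied by (8). Together these give

$$\Lambda_R(\mu)=\mu^2+O(R^{1/2}+\tau^{-1}).$$

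If a polynomial of fixed degree is bounded by $E$ on $[0,R^\gamma]$, its coefficient of $\mu^{2m}$ is at most $CER^{-2m\gamma}$. So (24) implies

$$|c_m(R,\tau)|\le CR^{\alpha/2}\qquad\text{for }\tau\ge R^{-1/2}.\tag{25}$$

Second, fix $\tau$ and take $R/2\le R'\le R$, with $L'=\log(1/R')$. Multiply the maximizer for $R'$ by $e^{i(L'-L)|w(k)|^2}$, and use the result as a trial function for $R$. The quadratic term of $J$ is unchanged. By (22), the value of $F$ is unchanged up to $O(R^{1/2})$. Exchanging $R$ and $R'$, we get $\Lambda_R-\Lambda_{R'}=O(R^{1/2})$, and therefore

$$|c_m(R,\tau)-c_m(R',\tau)|\le CR^{\alpha/2}.$$

Summing over dyadic values of $R$ proves (6) for small $R$. For the remaining $R$ the coefficients are bounded. Thus (6) holds for all $R$, and $c_m$ is uniformly bounded.

It remains to prove (5) for small $R$ and large $\tau$. If $\tau\ge R^{-1/2}$, it is (25). Otherwise $R<\tau^{-2}$, and (6) gives $c_m(R,\tau)=c_m(\tau^{-2},\tau)+O(\tau^{-\alpha})$. The first term is $O(\tau^{-\alpha})$ by (25). ∎

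*Proof of Theorem 3.* Write $\mathbf k_j=(k_j,\beta l_j)$. For small $\beta$ the density of $(k,l)$ is uniformly Lipschitz and supported in a fixed compact subset of $k>0$. It converges to $P(k)D(l/k)/k$.

In (9), hold $k_4,l_1,l_2,l_3$ fixed and integrate first over $\xi=k_1-k_3$ and $\zeta=k_2-k_3$. The Jacobian is one. Since $\omega_4$ is now constant, $\Omega$ is smooth in $(\xi,\zeta)$ even if $\mathbf k_4$ is near zero.

At $\beta=0$,

$$\Omega_\xi=\omega'(k_3)-\omega'(k_2),\qquad\Omega_\zeta=\omega'(k_3)-\omega'(k_1).$$

Since $\omega'$ is strictly monotone, the only critical point is $\xi=\zeta=0$, where all $k_j$ equal $k=k_4$. It is a saddle with Hessian determinant $-\omega''(k)^2$. For small $\beta$ it moves by $O(\beta^2)$. With $\theta_j=l_j/k$ we have $\omega(k,\beta l_j)=\omega(k)(1+\beta^2\theta_j^2/4)+O(\beta^4)$. The critical value is therefore

$$\Omega_c=-\tfrac12\beta^2\omega(k)(\theta_1-\theta_3)(\theta_2-\theta_3)+O(\beta^4).$$

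Consider the weight in (9), namely $K$ times the three densities. We claim that its density with respect to $\Omega$ is

$$-2B\,\chi_0(\Omega-\Omega_c)\log|\Omega-\Omega_c|+q_\beta(\Omega).\tag{26}$$

Here $\chi_0$ is a fixed even smooth cutoff equal to one near zero. The constant $B$ is the weight at the saddle divided by the square root of the absolute Hessian determinant; it is zero if the saddle lies outside the support. The remainder $q_\beta$ has compact support and is Hölder continuous of order $1/2$, uniformly in all parameters.

Away from the saddle, $\Omega$ is a coordinate and the density is Lipschitz. Near the saddle, the Morse lemma with parameters gives $\Omega-\Omega_c=XY$, with a Lipschitz weight $H(X,Y)$ and $H(0,0)=B$. The density at $XY=z$ is $\int H(X,z/X)\,dX/|X|$. Split it into the parts $|X|>|z|^{1/2}$ and $|Y|>|z|^{1/2}$, and subtract $B$ from $H$ in each. Each part equals $-B\log|z|$ plus a continuous function whose derivative is $O(|z|^{-1/2})$. This proves (26).

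By weak convergence and equicontinuity, $q_\beta\to q_0$ uniformly. Hence $[q_\beta(\Omega)-q_\beta(-\Omega)]/\Omega$ converges in $L^1$. By the Riemann–Lebesgue lemma, the contribution of $q_\beta$ tends to $\mathrm{p.v.}\int q_0\,d\Omega/\Omega$ whenever $\beta\to0$ and $t\to\infty$. At $\beta=0$ the logarithm in (26) is even and contributes nothing. So $\kappa^{1D}$ exists and is the total contribution of $q_0$.

For the logarithm, write $(1-\cos\Omega t)/\Omega=\int_0^t\sin\Omega t'\,dt'$. The integral $-\int\chi_0(z)\log|z|\cos(zt')\,dz$ is bounded, and equals $\pi/t'+O(t'^{-2})$ for large $t'$. Since $\Omega_c\to0$, this term contributes $2\pi B\,\mathrm{Si}(\Omega_ct)+o(1)$.

All bounds are uniform, so we may integrate over $k_4$ and the $l_j$. Using $|\omega''|=\omega/4k^2$ gives (10).

Finally, order the three angles and call the two gaps $d_1,d_2$. Each angle is equally likely to be $\theta_3$, so

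$$3\Psi(s)=\big\langle\mathrm{Si}[sd_1(d_1+d_2)]+\mathrm{Si}[sd_2(d_1+d_2)]-\mathrm{Si}[sd_1d_2]\big\rangle .$$

This tends to $\pi/2$ as $s\to\infty$. For $y\ge x>0$ we have $\mathrm{Si}\,y\ge\min(\mathrm{Si}\,x,\mathrm{Si}\,2\pi)$, while $0<\mathrm{Si}\,x\le\mathrm{Si}\,\pi<2\,\mathrm{Si}\,2\pi$. Hence $2\,\mathrm{Si}\,y>\mathrm{Si}\,x$, and the quantity being averaged is positive. ∎

The last proof does not use integrability, and so provides a check on Theorem 1. Applied to (2) with $S=P(k)D(l)$, it shows that spreading lowers $c_2$ by $4\pi\Psi(\tau)\int P^3dk$. For a unit Gaussian $P$ this expression tends to $\pi/(3\sqrt3)$. That is exactly the unidirectional value found in [5], so nothing remains.

We close with the scope of these results. Theorems 1 and 3 concern the leading order of each free-wave cumulant. They do not include bound harmonics or the slow evolution of the spectrum. All three theorems describe small spreading, and we do not claim that the cumulants vanish at fixed $R$, as the fourth does for a Gaussian spectrum [6,7]. Theorem 2 holds for exact solutions, but requires $\varepsilon^2\log(1/R)$ to be small. Whether the cancellation survives for steep groups, or for a random sea whose Benjamin–Feir index is of order one, remains open.
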